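\documentclass{appolb}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{THREE-GLUON EXCHANGE, GLUON TOPOLOGY AND A $J=1$ FIXED POLE
IN POLARIZED COMPTON SCATTERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that perturbative QCD generates a $J=1$ fixed pole in the spin
dependent forward Compton amplitude, and with it a leading-twist correction
to the Ellis-Jaffe sum rule. The exchange consists of three gluons in the
antisymmetric colour singlet. Its coupling to the photon starts with
four-parton Fock states. At large $Q^2$ this coupling is proportional to the
cubic term of the Wess-Zumino (winding number) functional of the target's
Wilson lines. For a polarized quark or gluon target the residue vanishes
through order $\alpha_s^6$ and is non-zero at order $\alpha_s^7$, where we
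obtain its dependence on $\ln Q^2$. The non-perturbative value of the residue
for the nucleon is not determined.
\end{abstract}

\section{Introduction}

Does the first moment of the spin structure function $g_1$ measure the axial
charges of the target? The value $g_A^{(0)}|_{\rm pDIS}\simeq0.3$ obtained
from polarized deep inelastic scattering \cite{review} assumes that it does.
The sum rule \cite{ej} rests on an unsubtracted dispersion relation. It fails
if the spin amplitude $A_1$ tends to a real constant at high energy, that is,
if there is a $J=1$ fixed pole \cite{ag}. In that case
\begin{equation}
g_A^{(0)}=g_A^{(0)}\big|_{\rm pDIS}+{\cal C},
\label{gA}
\end{equation}
where ${\cal C}$ acts as a contribution from Bjorken $x=0$.

Bass \cite{bass03,bass98} conjectured that gluon topology induces such a
pole. To our knowledge no QCD mechanism for it has been established.
Terms proportional to $\delta(x)$ are known in perturbation theory at twist
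three \cite{bk}. The anomaly pole of the off-forward box graph and its
topological screening have been analysed in \cite{tv}. An odd-signature,
$C$-even trajectory with intercept close to one has been postulated on
phenomenological grounds \cite{kochelev}. In the small-$x$ theory of helicity,
by contrast, spin dependence enters only at sub-eikonal order
\cite{smallx}, which at fixed order in $\alpha_s$ gives $A_1\to0$. The eikonal
dipole amplitude is known to be blind to longitudinal spin \cite{hatta}.

There is nevertheless an eikonal exchange with the right quantum numbers.
Three gluons contracted with $f^{abc}$ have $C=+1$ \cite{ewerz}. Charge
conjugation and signature are independent symmetries of Wilson-line operators
\cite{kl}, and it was remarked in \cite{abct} that helicity asymmetries share
their $C$ parity and signature with higher Reggeons. For the lowest Fock
states of a photon or baryon the $f^{abc}$ term only serves to reggeize
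two-gluon exchange \cite{bm}. We show that for four-parton states it does more,
and couples to helicity.

The paper is arranged as follows. We first state the results. Section 2
relates ${\cal C}$ to Wilson lines and gives the selection rules. In Section 3
we compute the colour correlation of three partons inside a polarized quark or
gluon. Section 4 gives the photon's coupling at leading twist, and Section 5
its relation to gluon topology. In Section 6 we evaluate the residue for
polarized partons. Section 7 lists what remains open.

\subsection{The fixed pole residue}

We take $N$ colours and $n_f$ massless flavours. Let
$U(x)=\exp(iW^a(x)t^a)$ be the light-like Wilson line through the target at
transverse position $x$, and define
\begin{equation}
\Gamma=\frac{1}{96\pi^2}\int d^2x\;\epsilon^{ij}f^{abc}\,
W^a\,\partial_iW^b\,\partial_jW^c .
\label{Gamma}
\end{equation}
This is the leading term of the winding number
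$\frac1{24\pi^2}\int\tr(U^\dagger dU)^3$.
\begin{enumerate}
\item
At leading twist, and to lowest order in the photon impact factor,
three-gluon exchange gives
\begin{equation}
{\cal C}=-\frac{16\,n_f\,\kappa_q}{\pi^3(N^2-1)}\;\alpha_s^2\,
\langle\Gamma\rangle ,
\label{res1}
\end{equation}
where the matrix element is taken in a target of positive helicity.
Eq.~(\ref{full}) extends this to any number of exchanged gluons.
\item
For a quark or gluon target with infrared regulator $\mu\ll Q$, the fixed pole
is absent through order $\alpha_s^6$. At the next order
\begin{equation}
{\cal C}=\frac{2n_f}{N^2-1}\Big(\frac{\alpha_s}{\pi}\Big)^7
\Big[\kappa_q\big(\kappa_q\,\Delta\Sigma+\kappa_g\,\Delta g\big)
\ln\frac{Q^2}{\mu^2}+O(1)\Big].
\label{res2}
\end{equation}
Here $(\Delta\Sigma,\Delta g)=(1,0)$ for a quark and $(0,1)$ for a gluon.
\item
The numbers $\kappa_q$ and $\kappa_g$ are the convergent integrals
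(\ref{kappa}). We prove that $\kappa_q>0$, and that $\kappa_g>0$ for
$n_f\le N$. The residue therefore does not vanish.
\end{enumerate}
These are statements of perturbative QCD. We take $\nu\to\infty$ at fixed
$Q^2$ and fixed order in $\alpha_s$, and only then expand in $1/Q^2$.

\section{Dispersion relations and the high-energy amplitude}

\subsection{The subtraction constant}

We use the normalization of \cite{bass03}, in which $\im A_1=\pi G_1$ and
$g_1=\nu G_1/M$. The dispersion relation is
\begin{equation}
A_1(Q^2,\nu)=\beta_1(Q^2)+\frac2\pi\int_{Q^2/2M}^\infty
\frac{\nu'd\nu'}{\nu'^2-\nu^2}\,\im A_1(Q^2,\nu').
\end{equation}
Setting $\nu=0$ gives
\begin{equation}
\int_0^1dx\,g_1=\frac{Q^2}{4M^2}A_1(Q^2,0)-\frac{Q^2}{4M^2}\beta_1,
\qquad
\frac{Q^2}{4M^2}\beta_1\equiv\frac{\cal C}{2n_f}\sum_qe_q^2 .
\end{equation}
The operator product expansion expresses $A_1(Q^2,0)$ through the axial
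charges. This yields Eq.~(\ref{gA}) at leading order in the singlet Wilson
coefficient.

Let the photon move along $+z$ with helicity $\lambda$, and the target along
$-z$ with positive helicity. Normalize the forward amplitude by
$\sigma_\lambda=\im{\cal F}_\lambda$. The amplitude $A_2$ enters
${\cal F}_\lambda$ with a relative factor $Q^2/M\nu$ and drops out at large
$\nu$. If $\im A_1$ falls as a power of $\nu$, then
\begin{equation}
{\cal F}_+-{\cal F}_-\;\to\;\frac{8\pi\alpha}{M^2}\,\beta_1
=\frac{16\pi\alpha}{Q^2}\,\frac{\cal C}{n_f}\sum_qe_q^2 .
\label{FC}
\end{equation}

\subsection{Wilson lines and selection rules}

Up to terms suppressed by a power of $\nu$, the amplitude has the eikonal form
\cite{balitsky,sch}
\begin{equation}
{\cal F}_\lambda=2i\int d^2b\;
\big\langle\,\langle\gamma^*_\lambda|\,1-S\,|\gamma^*_\lambda\rangle\,\big\rangle,
\qquad
S=\exp\Big(i\sum_iW^a(x_i)T_i^a\Big).
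\label{eik}
\end{equation}
The sum runs over the partons in the photon's light-front wavefunction, with
colour generators $T_i^a$. The outer bracket is the target average. To lowest
order the target's partons, at positions $y_j$, produce the Coulomb phase
\begin{equation}
W^a(x)=2\alpha_s\sum_jT_j^a\ln|x-y_j| ,
\label{coul}
\end{equation}
and products of generators are symmetrized. Thus the exchange of $n$ fields
$W$ costs $\alpha_s^n$.

Parity requires ${\cal F}_+-{\cal F}_-$ to be odd in the helicities of both
photon and target. There are three selection rules.
\begin{enumerate}
\item
The forward coupling to $W^aW^a$ depends on a single transverse vector.
Rotational invariance makes it even under reflections, and so independent of
helicity. At least three gluons are needed.
\item
The $d^{abc}$ state is $C$-odd and does not couple to two photons. The
$f^{abc}$ state couples through
${\cal T}_{ijk}=f^{abc}T_i^aT_j^bT_k^c$. Because of the symmetrization,
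$i,j,k$ must be distinct partons.
\item
A Fock state with one colour structure enters (\ref{eik}) only through its
probability density. For two partons this is helicity independent, as in
rule 1. For any tree wavefunction, reversing all helicities amounts to complex
conjugation up to a constant phase, so the density is again unchanged.
Helicity dependence needs the interference of two colour structures.
\end{enumerate}
By rule 3 the helicity-odd coupling of a photon starts at order $\alpha_s^2$,
with the tree-level states $q\bar qgg$ and $q\bar qq\bar q$. That of a
colour-averaged quark or gluon also starts at order $\alpha_s^2$, with
tree-level three-parton states. For a parton target it follows that $\beta_1=0$
through order $\alpha_s^6$. At order $\alpha_s^{2+3+2}$ the only contribution
is $f^{abc}$ exchange between tree-level wavefunctions.

\section{Three-parton colour correlations}

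\subsection{Light-front rules}

We use the light-front Hamiltonian in light-cone gauge \cite{bpp} and write
transverse vectors as complex numbers. Parton $i$ has momentum fraction $z_i$,
velocity $v_i=k_i/z_i$ and energy $|k_i|^2/z_i$. Set
$\hat g^2=\alpha_s/2\pi^2$ and $\xi=z_b/z_a$. The vertices for $a\to b+c$,
divided by $\hat g$, are
\begin{equation}
\begin{array}{llll}
q^+\to q^+g^+: & t^c\,\dfrac{\bar v_c-\bar v_b}{\sqrt{z_c}},\quad &
q^+\to q^+g^-: & t^c\,\xi\,\dfrac{v_c-v_b}{\sqrt{z_c}},\\[3mm]
g^+\to g^+g^+: & T^c\,\dfrac{\bar v_c-\bar v_b}{\sqrt{\xi z_c}}, &
g^+\to g^+g^-: & T^c\,\xi^2\,\dfrac{v_c-v_b}{\sqrt{\xi z_c}},\\[3mm]
g^+\to q^+\bar q^-: & t^a\,\xi\,\dfrac{v_b-v_c}{\sqrt{z_a}}, &
g^-\to q^+\bar q^-: & t^a(1-\xi)\,\dfrac{\bar v_c-\bar v_b}{\sqrt{z_a}} .
\end{array}
\label{vert}
\end{equation}
Here $(T^c)_{ba}=-if^{cba}$. In the first four, reversing all helicities
conjugates the velocities.

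Consider an on-shell parton of positive helicity, moving along $+z$, which
splits into partons $0,1,2$. Define $u_i=1-z_i$, $x_{ij}=x_i-x_j$ and
\begin{equation}
r_{ij}=|x_{ij}|^2,\qquad R^2=\sum_{i<j}z_iz_jr_{ij},\qquad
X_k=z_k\Big(x_k-\sum_iz_ix_i\Big).
\end{equation}
Let $K,K'$ be the relative momenta in two successive splittings, $d,d'$ the
conjugate separations, and $m,m'$ the reduced momentum fractions. Then
$R^2=m|d|^2+m'|d'|^2$ and
\begin{equation}
\int\frac{d^2K\,d^2K'}{(2\pi)^2}\,
\frac{e^{iK\cdot d+iK'\cdot d'}}{|K|^2/m+|K'|^2/m'}
\left\{1,\ \frac{K^iK'^j}{m'|K|^2}\right\}
=\frac1{R^2}\left\{mm',\ -\frac{m\,d^id'^j}{|d'|^2}\right\}.
\end{equation}
Both formulae are verified by applying the Laplacian that corresponds to the
denominator. They give the following rules for $-R^2\Psi/\hat g^2$, where
$\Psi$ is the coordinate-space wavefunction. In a graph which first emits
parton $k$, replace $v_k-v_{\rm pair}$ by $X_k$ at the first vertex, and
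$v_c-v_b$ by $1/\bar x_{cb}$ at the second. A four-point vertex $\hat g^2V_4$
contributes $z_0z_1z_2V_4$.

\subsection{The wavefunctions}

Four channels have two colour structures. With $a$ or $j$ the colour of the
parent, they are
\begin{equation}
\begin{array}{llll}
{\rm(i)} & q\to q_0g_1g_2: & c_A=t^{a_1}t^{a_2}, & c_B=t^{a_2}t^{a_1},\\
{\rm(ii)} & q\to\bar q_0q_1q_2: & c_A=t^e_{i_1j}t^e_{i_2i_0}, &
 c_B=-t^e_{i_2j}t^e_{i_1i_0},\\
{\rm(iii)} & g\to g_0g_1g_2: & c_A=T^{a_1}T^{a_2}, & c_B=T^{a_2}T^{a_1},\\
{\rm(iv)} & g\to g_0q_1\bar q_2: & c_A=t^{a_0}t^{a}, & c_B=t^{a}t^{a_0}.
\end{array}
\end{equation}
In (ii) the two quarks have the same flavour and helicity. Let $Z$ be the
product of the fractions $z_i$ of the final gluons, and write
\begin{equation}
\Psi=\psi_Ac_A+\psi_Bc_B,\qquad
\psi_{A,B}=-\frac{\hat g^2f_{A,B}}{R^2\sqrt Z}.
\end{equation}
We need the interference term. Define $P$ by
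\begin{equation}
\im(f_A^*f_B)=\frac{{\cal A}\,R^2\,P}{r_{01}r_{02}r_{12}},\qquad
{\cal A}=\im(\bar x_{10}x_{20}).
\end{equation}

First take orbital angular momentum $L_z=\mp2$. The four-point vertices vanish,
and the identity $\sum_k\bar X_kx_k=R^2$ combines the graphs into the
Parke-Taylor form (compare \cite{ms})
\begin{equation}
f_A=\frac{\eta R^2}{x_{10}x_{21}},\qquad
f_B=\frac{\eta R^2}{x_{20}x_{12}},\qquad P=\eta^2R^2 .
\label{PT}
\end{equation}
This holds with $\eta=1$ for $q^+g^+g^+$ and $g^+g^+g^+$. For $L_z=+2$ one
takes the complex conjugate, so that $P=-\eta^2R^2$. Then $\eta=z_0$ for
$q^+g^-g^-$, $\eta=z_k^2$ for three gluons of which only $k$ has positive
helicity, and $\eta=z_1$ for $g^-q^+\bar q^-$.

Next take $L_z=0$, with final states $q^+g^+g^-$, $\bar q^-q^+q^+$,
$g^+g^+g^-$ and $g^+q^+\bar q^-$ respectively. The instantaneous and
four-gluon terms give the following values of $\sqrt Z\,V_4$:
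\begin{align}
{\rm(i)}\quad&(c_B-c_A)\,\frac{z_1-z_2}{u_0^2}+\frac{c_B}{u_1},
\qquad\qquad
{\rm(ii)}\quad\frac{2c_A}{u_1^2}+\frac{2c_B}{u_2^2},\nonumber\\
{\rm(iii)}\quad&\frac{c_B-c_A}{2}\Big[1+\frac{(1+z_0)(z_1-z_2)}{u_0^2}\Big]
+\frac{c_B}{2}\Big[1+\frac{(1+z_1)(z_0-z_2)}{u_1^2}\Big],\nonumber\\
{\rm(iv)}\quad&(c_B-c_A)\,\frac{1+z_0}{u_0^2}-\frac{c_B}{u_1}.
\end{align}
Put $\rho=x_{10}/x_{21}$ and $Y=u_2+z_0\rho$. Adding the graphs gives
$f_A=n_1+n_3$ and $f_B=n_2-n_3$, where
\begin{align}
{\rm(i)}\quad&n_1=\frac{z_2u_2Y}{\rho},\quad
n_2=\frac{z_0z_1\bar\rho}{1+\bar\rho},\quad
n_3=\frac{z_0}{u_0}\big(z_1^2\bar\rho+z_2^2Y\big),\nonumber\\
{\rm(ii)}\quad&n_1=\frac{z_1}{u_1}\Big[\frac{z_2}{1+\bar\rho}
+\frac{z_0(z_2+u_0\rho)}{1+\rho}\Big],\nonumber\\
&n_2=\frac{z_2}{u_2}\Big[\frac{z_0(z_2+u_0\rho)}{\rho}
-\frac{z_1}{\bar\rho}\Big],\quad n_3=0,\nonumber\\
{\rm(iii)}\quad&n_1=\frac{z_2u_2^2Y}{\rho},\quad
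n_2=\frac{z_1}{u_1}\Big[\frac{z_0^2\bar\rho}{1+\bar\rho}
-\frac{z_1z_2^2Y}{1+\rho}\Big],\nonumber\\
&n_3=\frac{z_0}{u_0}\big(z_1^2\bar\rho+z_0z_2^2Y\big),\nonumber\\
{\rm(iv)}\quad&n_1=\frac{z_2u_2Y}{\rho},\quad
n_2=-\frac{z_1z_2Y}{1+\rho},\quad
n_3=\frac{z_0}{u_0}\big(z_1\bar\rho-z_0z_2Y\big).
\end{align}
Now $\im(f_A^*f_B)=\im(n_1^*n_2+n_3^*n_1+n_3^*n_2)$. We simplify it with
${\cal A}=-r_{12}\,\im\rho$,
$\;z_2|Y|^2r_{12}=u_2R^2-z_0z_1r_{01}$ and $u_iu_j=z_k+z_iz_j$. The result is
\begin{align}
{\rm(i)}\quad&P=\frac{z_0}{u_0}\big(z_2^2u_2^2\,r_{02}-z_1^2\,r_{01}\big),
\nonumber\\
{\rm(ii)}\quad&P=\frac{z_1z_2(1-z_0^2)}{u_1u_2}\,r_{12},\nonumber\\
{\rm(iii)}\quad&P=z_2^2u_2^3\Big(\frac{z_0^2}{u_0}r_{02}
+\frac{z_1^2}{u_1}r_{12}\Big)
-\frac{z_0^2z_1^2(1-z_2^4)}{u_0u_1}\,r_{01},\nonumber\\
{\rm(iv)}\quad&P=z_1z_2u_2^2\,r_{12}
-\frac{z_0^2z_2}{u_0}\big(u_2^2\,r_{02}+z_1z_2\,r_{01}\big).
\label{Ps}
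\end{align}
The other helicity assignments follow by permuting the gluons or, in (iv), by
charge conjugation.

\subsection{Colour factors and positivity}

Write ${\cal T}={\cal T}_{012}=i[T_0\cdot T_2,\,T_0\cdot T_1]$ and average over
the parent's colour. The diagonal matrix elements of ${\cal T}$ vanish. In (i),
(iii) and (iv), $c_A$ and $c_B$ are eigenvectors of $T_0\cdot T_1$ and
$T_0\cdot T_2$ respectively, with eigenvalue $-N/2$. Moreover
$T_0\cdot T_2\,c_A=T_0\cdot T_1\,c_B\equiv c'$. Hence
\begin{equation}
\langle c_A|{\cal T}|c_B\rangle=i\chi,\qquad
\chi=\langle c'|c'\rangle-\tfrac14N^2\langle c_A|c_B\rangle .
\end{equation}
In (i) and (iv), $c'$ is $\frac14$ times the Kronecker delta of the two gluon
colours. In (iii) it is the trace of four adjoint generators, with
$\langle c'|c'\rangle=N^2(N^2+12)/8$ and $\langle c_A|c_B\rangle=N^2/2$.
Case (ii) follows from the Fierz identity. In the order (i)--(iv),
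\begin{equation}
\chi=\frac{N^2-1}{8},\ \ \frac{C_F^2}{4},\ \ \frac{3N^2}{2},\ \ \frac N8,
\qquad
w=\frac{N^2-1}{8},\ \ \frac{C_F^2}{4},\ \ \frac{N^2}{2},\ \ \frac{n_fN}{2}.
\end{equation}
The weight $w$ is $2\chi$ times the counting factor
$\frac12,\frac12,\frac16,2n_f$.

Sum $P/Z$ over the gluon helicities and call the result
$p_0r_{12}+p_1r_{02}+p_2r_{01}$. Let $s=x_{20}/x_{10}$ describe the shape of
the triangle, and define for each channel
\begin{equation}
h(s)=w\int dz_1dz_2\,\frac{p_0r_{12}+p_1r_{02}+p_2r_{01}}{R^2},\qquad
d\omega=\frac{d^2s\;\im s}{|s|^2|1-s|^2}.
\label{h}
\end{equation}
The integral runs over $z_i>0$, $\sum z_i=1$. Put $h_q=h_{\rm i}+h_{\rm ii}$
and $h_g=h_{\rm iii}+h_{\rm iv}$. The colour correlation in a parton $a=q,g$
is then
\begin{equation}
d\langle{\cal T}\rangle=-\hat g^4\,h_a(s)\,d\omega\,
\frac{d^2x_{10}}{|x_{10}|^2}.
\label{corr}
\end{equation}
It changes sign with the parent's $J_z$. It is the same for an antiquark as for
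a quark, because ${\cal T}$ is $C$-even.

For a quark parent, Eqs.~(\ref{PT}) and (\ref{Ps}) give
\begin{align}
{\rm(i)}\quad&p_0=1-z_0^2,\quad
p_1=\frac{z_0}{u_0}\,\frac{\phi(u_0)-\phi(z_2)}{z_1},\quad
p_2=\frac{z_0}{u_0}\,\frac{\phi(u_0)-\phi(z_1)}{z_2},\nonumber\\
{\rm(ii)}\quad&p_0=\frac{z_1z_2(1-z_0^2)}{u_1u_2},\quad p_1=p_2=0,
\label{pq}
\end{align}
with $\phi(z)=z^2(2-z)$. Since $0<\phi'(z)\le4z$ on $(0,1]$, we have
$0<p_{1,2}\le4z_0$ in (i). The soft-gluon poles have cancelled and $h_q>0$.

For a gluon parent, let $\{i,j,k\}=\{0,1,2\}$ and
$\theta=z_iz_j/u_iu_j\in[0,1]$. Then
\begin{align}
{\rm(iii)}\quad&z_kp_k=(1-\theta)\big[1-z_0^4-z_1^4-z_2^4\big]
+\theta\big[u_i^4-z_j^4+u_j^4-z_i^4\big],\nonumber\\
{\rm(iv)}\quad&p_0=z_1z_2(z_0+2z_1),\quad
p_1=-z_2\Big(z_1^2+\frac{z_0u_2^2}{u_0}\Big),\nonumber\\
&p_2=-z_1\Big(z_1^2+\frac{z_0z_2^2}{u_0}\Big).
\label{pg}
\end{align}
These are also bounded, since $1-\theta=z_k/u_iu_j$. In (iii) the first bracket
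is at least $1-z_k^2-u_k^2=2z_ku_k$. By convexity the second is smallest at
$z_i=z_j$, where it equals $z_k+z_k^3$. Thus $p_k\ge u_k$ in (iii), while
$p_k\ge-u_k$ and $p_0>0$ in (iv). Therefore $h_g>0$ for $n_f\le N$.

The shape integrals that we need involve the Bloch-Wigner function
\cite{zagier}, $D(s)=\im{\rm Li}_2(s)+\ln|s|\,\arg(1-s)$:
\begin{equation}
\kappa_a=\int d\omega\;D(s)\,h_a(s).
\label{kappa}
\end{equation}
The sign of $D(s)$ is that of $\im s$, so $D\,d\omega$ is a positive measure.
This proves the positivity statements of Section 1.1.

For convergence we use the one-loop triangle integral \cite{ud},
$\int dz_1dz_2\,r_{01}/R^2=2D(s)/\im s$. We also use $D(1/s)=-D(s)$ and, for
$r<1$, the series
$D(re^{i\varphi})=\sum_nr^n\sin n\varphi\,(n^{-2}-n^{-1}\ln r)$. They give
\begin{equation}
\int d\omega\,D\int dz_1dz_2\,\frac{r_{12}}{R^2}
=2\int\frac{d^2s}{|s|^2}\,D^2=5\pi\zeta(5).
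\end{equation}
The measure $D\,d\omega$ is invariant under permutations of the three points
and the $p_k$ are bounded, so both $\kappa_a$ are finite. After relabelling, the
three terms of (i) add up to at most 5, and that of (ii) is at most 1. For
$N=3$ this gives $0<\kappa_q<89$.

\section{The fixed pole at leading twist}

\subsection{Wilson-line operators}

The four-parton states of the photon have the colour structures (i) and (ii),
with the index $j$ carried by an antiquark at $x_3$. By rule 3 of Section 2.2,
the helicity-odd part of $\langle S\rangle$ is
\begin{equation}
i\,\im(\psi_A^*\psi_B)\,
\big[\langle c_A|S|c_B\rangle-\langle c_B|S|c_A\rangle\big].
\end{equation}
Apply the Fierz identity, with $U_i=U(x_i)$. Products of dipoles cancel in the
difference. The bracket becomes $2\chi\,{\cal O}/[N(N^2-1)]$, where
\begin{align}
{\cal O}_{\rm i}&=\tr\big[U_0U_2^\dagger U_1U_3^\dagger U_2U_1^\dagger\big]
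-(1\leftrightarrow2),\nonumber\\
{\cal O}_{\rm ii}&=2\,\tr\big[U_2U_3^\dagger U_1U_0^\dagger\big]
-(1\leftrightarrow2).
\end{align}
The six-line trace is familiar from next-to-leading order dipole evolution
\cite{bc}. Adding the charge conjugate configuration replaces ${\cal O}$ by
$2\,\re{\cal O}$. Each $\re{\cal O}$ vanishes when any two of the four points
coincide. Expanding in $W$ one finds, in both cases,
\begin{equation}
\re{\cal O}=V+O(W^5),\quad
V=f^{abc}(W_0-W_3)^a(W_1-W_3)^b(W_2-W_3)^c .
\label{V}
\end{equation}
This expansion is an independent check of $\chi$ in (i) and (ii).

\subsection{The limit of large $Q^2$}

Let $U$ vary over distances $\ell\gg1/Q$. If all four partons lie within $1/Q$
of each other, the operators are $O((Q\ell)^{-3})$. A parton can reach the
distance $\ell$ only if it is slow, with momentum fraction
$\zeta\lesssim(Q\ell)^{-2}$. Such configurations have probability
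$O((Q\ell)^{-2})$. For a quark this factor is phase space, and for a gluon it
is the squared dipole moment of the source. If two partons still lie within
$1/Q$, the operators supply a further power of $1/Q$.

The $1/Q^2$ term therefore comes from one fast parton and three slow ones. If
the fast parton is not one of the fermions created at the photon vertex, two
slow fermions are needed and a further factor $(Q\ell)^{-2}$ is lost. What
remains is the aligned jet region \cite{bjk}.

In this region the fast antiquark does not recoil. It is a Wilson line along
the light ray $x^-=0$, $x_\perp=x_3$. Exponentiating the energy denominators,
the impact factor takes the form
\begin{equation}
\int d^2x_3\int_0^\infty d\tau\,d\tau'\;e^{-Q^2(\tau+\tau')}\,
G(\tau,\tau',x_3).
\label{G}
\end{equation}
Here $G$ is the gauge invariant correlator of two quark fields on this ray, at
imaginary light-front times $\tau$ before and $\tau'$ after the target.

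We now use the conformal invariance of tree-level massless QCD, as is usual for
impact factors \cite{bc,ccp}. M\"obius maps of the transverse plane extend to
conformal maps of space-time which preserve both planes $x^\pm=0$. They are
generated by Euclidean motions, dilatations and the inversion
$x^\mu\to x^\mu/(x_\perp^2-2x^+x^-)$ combined with a reflection. Such a map
moves each parton separately, takes the ray into another such ray, and
multiplies $\tau,\tau'$ by the local scale factor.

The two quark fields carry scaling weight 3. Boost invariance makes $G$
homogeneous of degree $-1$ in $\tau,\tau'$. At fixed $\tau,\tau'$, then, $G$
has weight 2, which compensates $d^2x_3$. It follows that (\ref{G}) is $1/Q^2$
times an integral over $x_0,\dots,x_3$ with a M\"obius invariant measure. Any
such measure is a measure in the cross ratio $s$ times the Haar measure
$d\Omega$ of $PSL(2,{\mathbb C})$:
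\begin{equation}
s=\frac{x_{20}\,x_{13}}{x_{10}\,x_{23}},\qquad
d\Omega=\frac{d^2x_0\,d^2x_1\,d^2x_3}{r_{01}r_{03}r_{13}} .
\end{equation}

The dependence on $s$ can now be read off at $x_3\to\infty$. In this collinear
limit the wavefunction factorizes into $\gamma^*\to q\bar q$ times the
wavefunction of Section 3. By the last line of (\ref{vert}), the slow quark's
helicity is opposite to the photon's. Its probability density at distance $r$
follows from the lowest-order photon wavefunction \cite{nz}:
\begin{equation}
\frac{\alpha Ne_q^2}{2\pi^2}\int_0^\infty d\zeta\;\zeta Q^2
K_1^2\big(\sqrt\zeta\,Qr\big)=\frac{2\alpha Ne_q^2}{3\pi^2Q^2r^4}.
\end{equation}
Multiplying the two factors and adding the slow antiquark, we obtain
\begin{align}
\int d^2b\,\langle S\rangle_{\rm odd}
&=-\frac{i\lambda\,\alpha\,\alpha_s^2\sum_qe_q^2}{3\pi^6(N^2-1)Q^2}\;{\cal J},
\nonumber\\
{\cal J}&=\int d\Omega\,d\omega\;
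\re\big[h_{\rm i}{\cal O}_{\rm i}+h_{\rm ii}{\cal O}_{\rm ii}\big].
\end{align}
Eqs.~(\ref{FC}) and (\ref{eik}) then give
\begin{equation}
{\cal C}=-\frac{n_f\,\alpha_s^2}{12\pi^7(N^2-1)}\,\langle{\cal J}\rangle .
\label{full}
\end{equation}
This is the helicity dependent eikonal amplitude at leading twist, to lowest
order in the impact factor and to all orders in the target's field.

\section{Gluon topology and the fixed pole}

\subsection{Averaging over M\"obius transformations}

The functional ${\cal J}$ is non-local, but its three-gluon term is local. Let
$F=(F^1,F^2,F^3)$ be smooth on the Riemann sphere, and write $F_i=F(x_i)$. We
claim that at fixed cross ratio
\begin{equation}
\int d\Omega\;\det[F_0-F_3,\,F_1-F_3,\,F_2-F_3]
=12\pi^2D(s)\int F^1dF^2\wedge dF^3 .
\label{smear}
\end{equation}
The proof adapts the smearing construction of Gromov and Thurston
\cite{thurston}.

Regard the sphere as the boundary of the Klein model of hyperbolic space, and
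extend $F$ smoothly to the ball. The four points span a straight tetrahedron
$\Delta$, whose hyperbolic volume is $|D(s)|$ \cite{zagier,thurston}. Let
$\tilde F$ be the affine map which agrees with $F$ at the vertices. One sixth
of the determinant is $\int_\Delta d\tilde F^1d\tilde F^2d\tilde F^3$. By
Stokes' theorem this differs from $\int_\Delta dF^1dF^2dF^3$ by four face terms
\begin{equation}
E=\int_{\rm face}\big(\tilde F^1d\tilde F^2\wedge d\tilde F^3
-F^1dF^2\wedge dF^3\big).
\end{equation}

Each $E$ depends only on the three vertices of its face, and is antisymmetric
in them. Taylor expansion gives
$|E|\le{\rm const}\cdot l_{\min}\,l_{\max}^2$, in terms of the shortest and
longest sides. Since $PSL(2,{\mathbb C})$ is unimodular, $d\Omega$ has the same
symmetric form in any three of the four points. Its density behaves as
$l_{\min}^{-2}\,l_{\max}^{-4}$, so $E$ is absolutely integrable. By
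antisymmetry, $\int d\Omega\,E=0$.

It remains to find the measure of the set of tetrahedra containing a given
point. By unimodularity this is a constant times the hyperbolic volume of
$\Delta$. To fix the constant use the upper half-space model, take
$x_3\to\infty$, and write $x_{10}=He^{i\varphi}$. Seen from the point at height
$H$ above $x_0$, the element $d^2x_3$ subtends the solid angle
$do=4H^2d^2x_3/|x_3|^4$. Hence
\begin{equation}
d\Omega=\frac14\,do\;d\varphi\;\frac{d^2x_0\,dH}{H^3}.
\end{equation}
The last factor is the hyperbolic volume element, so the constant is
$\frac14\cdot4\pi\cdot2\pi=2\pi^2$. The orientation of $\Delta$ supplies the
sign of $\im s$, as one checks by taking $F$ to be the embedding of the sphere.
Stokes' theorem on the ball completes the proof of (\ref{smear}).

\subsection{The winding number}

Apply (\ref{smear}) to $F=(W^a,W^b,W^c)$ and contract with $\frac16f^{abc}$.
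With the definitions (\ref{Gamma}) and (\ref{V}),
\begin{equation}
\int d\Omega\;V=192\pi^4D(s)\,\Gamma,\qquad
{\cal J}=192\pi^4\kappa_q\,\Gamma+O(W^5).
\end{equation}
Substituting in (\ref{full}) gives Eq.~(\ref{res1}).

To interpret $\Gamma$, let $U(x^+,x)$ be the Wilson line that runs part of the
way through the target. It is the gauge transformation which takes the target's
field to light-cone gauge. Under it the Chern-Simons charge changes by a term
containing the Wess-Zumino functional \cite{witten}
\begin{equation}
\frac1{24\pi^2}\int\tr\,(U^\dagger dU)^3=\Gamma+O(W^5).
\end{equation}
The equality follows on deforming the interpolation to $\exp(i\sigma W^at^a)$,
$0\le\sigma\le1$. This is the topological term which was linked in
\cite{bass03} to polarization at $x=0$.

Note that the identification holds for three-gluon exchange. It cannot hold
exactly for strong fields: ${\cal J}$ is a single-valued functional of $U(x)$,
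whereas $U(x)$ fixes the Wess-Zumino functional only up to an integer.

\section{Polarized partons and the fixed pole}

\subsection{The residue at order $\alpha_s^7$}

We insert the field (\ref{coul}) in $\Gamma$. With $L_j=\ln|x-y_j|$, the
integral required is a known representation of the dilogarithm
\cite{goncharov},
\begin{equation}
\int L_2\,dL_0\wedge dL_1=-\pi D(s),\qquad s=y_{20}/y_{10}.
\end{equation}
To check it set $y_0=0$ and $y_1=1$. Both sides have Laplacian
$2\pi\,\im s/(|s|^2|1-s|^2)$ in $s$, vanish on the real axis and grow at most
logarithmically, so they are equal. Therefore
\begin{equation}
\langle\Gamma\rangle=-\frac{\alpha_s^3}{2\pi}\sum_{i<j<k}
\big\langle{\cal T}_{ijk}\,D(y_{ki}/y_{ji})\big\rangle .
\label{GT}
\end{equation}
This is real. At this order the eikonal amplitude is thus a real constant, and
$\im A_1$ falls as a power of $\nu$, as assumed in (\ref{FC}).

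A target parton of positive helicity has $J_z<0$, so (\ref{corr}) applies with
the opposite sign. The shape integral gives $\kappa_a$. The integral over the
size of the triangle, from $1/Q$ to $1/\mu$, gives $\pi\ln(Q^2/\mu^2)$.
Exchanged momenta $k\gtrsim Q$ add no logarithm, because the impact factors are
dimensionless and the exchange integral behaves as $\int d^4k/k^6$. We find
\begin{equation}
\langle\Gamma\rangle=-\frac{\alpha_s^5}{8\pi^4}
\Big[\big(\kappa_q\Delta\Sigma+\kappa_g\Delta g\big)\ln\frac{Q^2}{\mu^2}
+O(1)\Big].
\end{equation}
Together with (\ref{res1}) this is Eq.~(\ref{res2}). By Section 2.2 there is no
other contribution at this order.

Note:
\begin{enumerate}
\item
The residue $\beta_1\sim\ln(Q^2/\mu^2)/Q^2$ is nonpolynomial and of leading
twist. The exchange is flavour singlet and cancels in the Bjorken sum rule.
\item
For the nucleon, collinear factorization gives (\ref{res2}) as the contribution
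of three hard gluons coupled to a single parton. Then $\Delta\Sigma$ and
$\Delta g$ are the nucleon's first moments.
\item
The quark term is very small. For $N=n_f=3$ and $\alpha_s=0.3$, the bound
$\kappa_q<89$ puts the coefficient of $\Delta\Sigma\,\ln(Q^2/\mu^2)$ below
$5\times10^{-4}$. The soft part of $\langle{\cal J}\rangle$ enters ${\cal C}$
with only two powers of $\alpha_s$, and is not calculable by these methods.
\end{enumerate}

\subsection{Energy dependence}

At higher orders, logarithms of $\nu$ could move the singularity away from
$J=1$. The leading logarithms for three gluons are summed by the BKP equation
\cite{bkp,sch}. Each pair of gluons is a colour octet, so the kernel is the
same as for the odderon. On a function $\Phi$ of the three source positions
which vanishes when two of them coincide, it acts as
\begin{align}
\frac{\partial\Phi}{\partial\ln\nu}
=\frac{\alpha_sN}{4\pi^2}\int&\frac{d^2y\;|y_{01}|^2}{|y-y_0|^2|y-y_1|^2}
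\Big[\Phi(y_0,y,y_2)+\Phi(y,y_1,y_2)\nonumber\\
&-\Phi(y_0,y_1,y_2)\Big]+{\rm cyclic}.
\end{align}
By (\ref{GT}) the relevant function is $\Phi={\cal D}(y_0,y_1,y_2,\infty)$,
where ${\cal D}$ denotes $D$ of the cross ratio. The five-term relation for the
dilogarithm \cite{zagier} turns the square bracket into
\begin{equation}
-{\cal D}(y_0,y_1,y,\infty)-{\cal D}(y_0,y_1,y_2,y).
\end{equation}
Map $y_0$ to $0$ and $y_1$ to $\infty$. Each term then gives an integral of the
form $\int d^2y\,D(y/a)/|y|^2$. This converges absolutely, and vanishes because
$D(\bar s)=-D(s)$.

The function $\Phi$ is thus a zero mode of the kernel: the leading-logarithmic
three-gluon ladder leaves the operator $\Gamma$ at $J=1$. This argument does
not cover exchanged momenta of order $Q$, subleading logarithms, or the
exchange of five or more gluons.

\section{The remaining issues}

The no-subtraction hypothesis for $A_1$ fails in perturbative QCD, at leading
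twist, and the operator responsible is the cubic term of the winding number.
The following questions are not answered here.
\begin{itemize}
\item
How large is $\langle{\cal J}\rangle$ in the nucleon? We have not shown that it
explains the small value of $g_A^{(0)}|_{\rm pDIS}$.
\item
Does the singularity remain a fixed pole when all orders are summed, including
gluon saturation, or does it become a cut?
\item
Is $\beta_1$ non-zero at $Q^2=0$, where it would modify the
Drell-Hearn-Gerasimov sum rule?
\item
Do instantons or axial U(1) symmetry breaking give a further contribution?
\end{itemize}

\end{document}
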